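\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand\cset{\mathbb C}
\newcommand\zset{\mathbb Z}
\newcommand\glie{\mathfrak g}
\newcommand\hlie{\mathfrak h}
\newcommand\plie{\mathfrak p}
\newcommand\nlie{\mathfrak n}
\newcommand\ilie{\mathfrak i}
\newcommand\calf{\mathcal F}
\newcommand\calo{\mathcal O}
\newcommand\cald{\mathcal D}
\newcommand\dual{\mathbb D}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Ad-nilpotent ideals and derived categories]{Ad-nilpotent ideals of a parabolic subalgebra and derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice of ad-nilpotent ideals of a parabolic subalgebra through its derived category. The structure sheaves of the ideals form a strong exceptional collection on $T^*(G/P)$, whose endomorphism algebra is the incidence algebra of the lattice. Using reflection functors, we show that the lattice is derived equivalent to its opposite and to a relative simplicial complex, and that its Serre functor is a shifted product of two involutions. The proofs are case-free.
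\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex simple algebraic group of rank $l$, with Lie algebra $\glie$ and Cartan subalgebra $\hlie$. Write $\Delta\supset\Delta^+\supset\Pi$ for the roots, the positive roots and the simple roots, and $h$ for the Coxeter number. A proper subset $I\subset\Pi$ determines a root subsystem $\Delta_I$ and a standard parabolic subgroup $P$, whose Lie algebra $\plie_I$ has nilradical $\nlie$. As in \cite{Ri}, let $\calf_I$ be the set of all $\Phi\subset\Delta^+\setminus\Delta_I$ such that
$$
\ilie_\Phi=\bigoplus_{\alpha\in\Phi}\glie_\alpha
$$
is an ideal of $\plie_I$. These are the ad-nilpotent ideals, and inclusion makes $\calf_I$ a distributive lattice.

Shi \cite{Sh} and Cellini-Papi \cite{CP} described the elements of $\calf_\emptyset$ by means of the affine Weyl group, and Righi \cite{Ri} treated an arbitrary $I$. We are concerned here with the order on $\calf_I$, and with the bounded derived category $D(\calf_I)$ of its representations.

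Chapoton conjectured that $D(\calf_\emptyset)$ is equivalent to the derived category of a Cambrian lattice, and that it is fractionally Calabi-Yau; see \cite{Ch,Yi} and \cite[Example 8.15]{CDIM}. The Cambrian side has a uniform model in terms of quiver representations, and it is fractionally Calabi-Yau by Rognerud \cite{Ro} in type $A$ and by Kleinau \cite{Kl}. On the side of ideals, the results we know of \cite{Yi,Go,Ro2,Xi,Pa} concern cominuscule posets, rectangles and Dyck paths, and depend on the combinatorics of these particular shapes. Our purpose is to give a model for $D(\calf_I)$, and to construct symmetries of it, for every $\glie$ and every $I$.

Let $\cald$ be the bounded derived category of $G\times\cset^*$-equivariant coherent sheaves on $T^*(G/P)=G\times_P\nlie$, where $\cset^*$ dilates the fibres. Denote by $\langle k\rangle$ the shift of grading, normalized in section 3, and by $\calo_\Phi$ the structure sheaf of the subbundle $G\times_P\ilie_\Phi$.

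\begin{theorem}\label{thA}
Let $\Phi,\Psi\in\calf_I$, $k\geqslant0$ and $j\in\zset$. Then
$$
\Hom_\cald(\calo_\Psi,\calo_\Phi\langle k\rangle[j])=
\begin{cases}
\cset&\text{if }k=j=0\text{ and }\Phi\subset\Psi,\\
0&\text{otherwise.}
\end{cases}
$$
There is a fully faithful triangulated functor $D(\calf_I)\to\cald$ which sends the indecomposable projectives to the sheaves $\calo_\Phi$.
\end{theorem}

The \emph{level} of a root is the sum of its coefficients on $\Pi\setminus I$. Let $r$ be the level of the highest root, and let $\Phi_k$ be the set of roots of level $k$ in $\Phi$. For $\varepsilon\in\{+,-\}^r$, write $\Phi\leqslant_\varepsilon\Psi$ if $\Phi_k\subset\Psi_k$ whenever $\varepsilon_k=+$, and $\Phi_k\supset\Psi_k$ whenever $\varepsilon_k=-$.

\begin{theorem}\label{thB}
The $2^r$ posets $(\calf_I,\leqslant_\varepsilon)$ are all derived equivalent. In particular, $\calf_I$ is derived equivalent to its opposite. It is also derived equivalent to a convex subset of a Boolean lattice, that is, to the face poset of a relative simplicial complex.
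\end{theorem}

Let $N$ be the number of $\sim_I$-classes in $\Delta^+\setminus\Delta_I$ (see section 2), so that $N=\sharp\Delta^+$ when $I=\emptyset$.

\begin{theorem}\label{thC}
There are contravariant triangulated autoequivalences $\dual,\dual'$ of $D(\calf_I)$, with $\dual^2\simeq\dual'^{\,2}\simeq\mathrm{id}$, such that the Serre functor is $\nu\simeq\dual\dual'[-N]$.
\end{theorem}

These results fall short of Chapoton's conjecture, which we do not prove. The opposite of a Cambrian lattice is again Cambrian, so the conjecture predicts that $\calf_\emptyset$ is derived equivalent to its opposite. Theorem \ref{thB} establishes this prediction in all types, including $E_6$, $E_7$, $E_8$ and $F_4$. Theorem \ref{thC} turns the Calabi-Yau property into a dihedral relation between two explicit dualities.

The proof of theorem \ref{thA} compares weights along a suitable direction, a device familiar from the theory of windows in geometric invariant theory \cite{HL}. Here the direction is supplied by Shi's regions. Our reflection functors are a relative form of the duality between cellular sheaves and cosheaves \cite{Cu,Ya}. At the first and last levels they are close to Ladkani's flip-flops \cite{La}. The splitting into odd and even levels in section 5 is the one used for gyration in \cite{SW}.

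The plan is as follows. Section 2 collects what we need on ideals and on representations of posets. Theorem \ref{thA} is proved in section 3. The reflection functors are constructed in section 4 and applied to the Serre functor in section 5. Section 6 contains remarks on the exceptional types and on antichains.

\section{Generalities on ideals and posets}

As in \cite[section 5]{Ri}, two roots of $\Delta^+\setminus\Delta_I$ are $\sim_I$-equivalent if they are joined by a sequence of roots whose successive differences lie in $\pm I$. Let $Q$ be the set of classes, so that $\sharp Q=N$. Let $Q_k$ be the set of classes of level $k$, which is empty unless $1\leqslant k\leqslant r$. We draw an arrow $p\to q$ if $\beta+\alpha\in q$ for some $\beta\in p$ and $\alpha\in\Pi\setminus I$. Every arrow raises the level by one.

\begin{lemma}\label{lemQ}
{\rm(a)} A subset $\Phi$ of $\Delta^+\setminus\Delta_I$ belongs to $\calf_I$ if and only if it is a union of classes and, for each arrow $p\to q$, $p\subset\Phi$ implies $q\subset\Phi$.

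{\rm(b)} Every class of level $>1$ is the target of an arrow, and every class of level $<r$ is the source of an arrow.
\end{lemma}

\begin{proof}
The algebra $\plie_I$ is generated by $\hlie$ and the $\glie_\alpha$ with $\alpha\in\Pi\cup(-I)$. Moreover $[\glie_\alpha,\glie_\beta]=\glie_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. This gives (a).

For (b), take a root of minimal height in a class of level $>1$. Subtracting some simple root gives a positive root, and by minimality this simple root is not in $I$. Likewise, a root of maximal height in a class of level $<r$ is not the highest root. So some simple root can be added to it, and this simple root is not in $I$.
\end{proof}

From now on, we regard the elements of $\calf_I$ also as subsets of $Q$. Since $\calf_I\subset\calf_\emptyset$, the bijection between $\calf_\emptyset$ and the dominant regions of the Shi arrangement \cite{Sh} gives the following.

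\begin{prop}\label{shi}
For $\Psi\in\calf_I$, there is a point $x$ in the real span of $\Delta$ such that $(\beta,x)>1$ for $\beta\in\Psi$, and $0<(\beta,x)<1$ for $\beta\in\Delta^+\setminus\Psi$.
\end{prop}

A \emph{representation} of a finite poset $X$ is a covariant functor from $X$ to finite dimensional complex vector spaces. We write $D(X)$ for the bounded derived category of representations. For $x\in X$, let $P_x$, $E_x$ and $S_x$ be the representations which are constant with value $\cset$ on $\{y\geqslant x\}$, $\{y\leqslant x\}$ and $\{x\}$ respectively, and zero elsewhere. These are the indecomposable projective, injective and simple objects.

The space $\Hom(P_y,P_x)$ is spanned by the inclusion if $x\leqslant y$, and is zero otherwise. The global dimension is finite, so $D(X)$ is the homotopy category of bounded complexes of projectives. The Serre functor $\nu$ acts on such a complex by replacing $P_x$ by $E_x$, and each inclusion $P_y\to P_x$ by the projection $E_y\to E_x$.

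\section{Ad-nilpotent ideals as exceptional sheaves}

Let $R=S(\nlie^*)$, with $\nlie^*$ in degree $1$. Restriction to the fibre over the base point identifies $G\times\cset^*$-equivariant coherent sheaves on $G\times_P\nlie$ with finitely generated graded $P$-equivariant $R$-modules. We set $M\langle k\rangle_m=M_{m+k}$. The sheaf $\calo_\Phi$ corresponds to $S(\ilie_\Phi^*)$.

\begin{lemma}\label{lemcoh}
Let $x$ be as in proposition \ref{shi}. Let $M$ be a finite dimensional rational $P$-module whose weights $\mu$ all satisfy $(\mu,x)\leqslant0$. Then $H^p(P,M)=0$ for $p>0$. If all these inequalities are strict, then $H^0(P,M)=0$ too.
\end{lemma}

\begin{proof}
If $L$ is a Levi factor of $P$, then $H^p(P,M)=H^p(\nlie,M)^L$. This is a subquotient of the zero weight space of $\Lambda^p\nlie^*\otimes M$. That space vanishes unless some weight $\mu$ of $M$ is a sum of $p$ positive roots. Such a sum satisfies $(\mu,x)\geqslant0$, with strict inequality if $p>0$.
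\end{proof}

\begin{proof}[Proof of theorem \ref{thA}]
The module $\calo_\Psi$ has the equivariant Koszul resolution $\Lambda^\bullet(\nlie/\ilie_\Psi)^*\otimes R$. So $R\Hom_R(\calo_\Psi,\calo_\Phi)$ is represented by the complex
$$
K=\Lambda^\bullet(\nlie/\ilie_\Psi)\otimes S(\ilie_\Phi^*),
$$
in which $\Lambda^a\otimes S^b$ has cohomological degree $a$ and internal degree $b-a$. Denoting the internal degree by a subscript, we have a spectral sequence
\begin{equation}\label{ss}
H^p(P,H^q(K)_k)\ \Longrightarrow\ \Hom_\cald(\calo_\Psi,\calo_\Phi\langle k\rangle[p+q]).
\end{equation}

Choose root vectors $e_\beta$, with dual coordinates $z_\beta$. As a complex of graded $\hlie$-modules, $K$ is a tensor product with one factor for each $\beta\in\Delta^+\setminus\Delta_I$. This factor is:
\begin{itemize}
\item $\cset[z_\beta]$, if $\beta\in\Phi\cap\Psi$;
\item $\cset$, if $\beta\in\Psi\setminus\Phi$;
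\item $\cset\oplus\cset e_\beta$ with zero differential, if $\beta\notin\Phi\cup\Psi$;
\item $\cset[z_\beta]\to e_\beta\otimes\cset[z_\beta]$, $f\mapsto e_\beta\otimes z_\beta f$, if $\beta\in\Phi\setminus\Psi$.
\end{itemize}
The cohomology of the last factor is spanned by $e_\beta$. Hence $H^\bullet(K)$ has a basis consisting of the monomials
$$
\bigwedge_{\beta\in A}e_\beta\otimes\prod_{\gamma\in\Phi\cap\Psi}z_\gamma^{m_\gamma},
\qquad
\Phi\setminus\Psi\subset A\subset\Delta^+\setminus(\Delta_I\cup\Psi).
$$
Such a monomial has weight $\mu=\sum_{\beta\in A}\beta-\sum m_\gamma\gamma$ and internal degree $k=\sum m_\gamma-\sharp A$. With $x$ attached to $\Psi$ as in proposition \ref{shi}, we obtain
$$
(\mu,x)+k=\sum_{\beta\in A}\big((\beta,x)-1\big)+\sum_{\gamma}m_\gamma\big(1-(\gamma,x)\big).
$$
The right hand side is negative for every monomial other than $1$. The monomial $1$ occurs exactly when $\Phi\subset\Psi$.

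Let $k\geqslant0$. All weights of $H^q(K)_k$ then satisfy $(\mu,x)<0$, except for that of the monomial $1$, which has $q=k=0$ and spans $H^0(K)_0$. By lemma \ref{lemcoh}, the only possible non-zero term in \eqref{ss} has $p=q=k=0$. It equals $\cset$ when $\Phi\subset\Psi$, and is then spanned by the restriction map $\calo_\Psi\to\calo_\Phi$. This proves the formula.

A composite of restriction maps is a restriction map. So $P_\Phi\mapsto\calo_\Phi$ defines a fully faithful additive functor on projective representations of $\calf_I$. Applied term by term to bounded complexes, it gives a triangulated functor $D(\calf_I)\to\cald$. By the formula for $k=0$, this functor is bijective on morphisms between all shifts of projectives. Since the projectives generate $D(\calf_I)$, it is fully faithful.
\end{proof}

If $\mathcal A$ denotes the image of this functor, the formula for $k>0$ says that the subcategories $\mathcal A\langle k\rangle$, $k\in\zset$, form a semiorthogonal sequence in $\cald$.

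\section{Reflection functors}

Let $\Sigma$ be a finite simplicial complex, including the empty face, and let $Y$ be a finite poset. Let $Z\subset Y\times\Sigma$ be a subset such that
\begin{equation}\label{open}
(y,\sigma)\in Z\ \text{ and }\ \sigma\subset\tau\in\Sigma\quad\Longrightarrow\quad(y,\tau)\in Z.
\end{equation}
We consider two orders on $Z$. In $Z_+$, we have $(y,\sigma)\leqslant(y',\sigma')$ if $y\leqslant y'$ and $\sigma\subset\sigma'$. In $Z_-$, we require instead $y\leqslant y'$ and $\sigma\supset\sigma'$.

Fix a total order on the vertices of $\Sigma$. When $\rho=\tau\sqcup\{v\}$, set $[\rho:\tau]=(-1)^{\sharp\{u\in\tau;\,u<v\}}$.

For a representation $F$ of $Z_+$, define
$$
(VF)(y,\sigma)=\bigoplus_{\sigma\subset\tau\in\Sigma}F(y,\tau),
$$
with the summand $\tau$ in degree $\sharp\tau$. The differential is the sum of the maps $F(y,\tau)\to F(y,\tau\sqcup\{v\})$, multiplied by $[\tau\sqcup\{v\}:\tau]$. If $(y,\sigma)\leqslant(y',\sigma')$ in $Z_-$, every face $\tau\supset\sigma$ contains $\sigma'$. So $(y',\tau)\in Z$ by \eqref{open}, and the maps $F(y,\tau)\to F(y',\tau)$ form a morphism of complexes. In this way $VF$ is a complex of representations of $Z_-$.

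For a representation $H$ of $Z_-$, define
$$
(UH)(y,\sigma)=\bigoplus_{\sigma\subset\tau\in\Sigma}H(y,\tau),
$$
with the summand $\tau$ in degree $-\sharp\tau$. The differential is the sum of the maps $H(y,\tau)\to H(y,\tau\setminus\{v\})$, for $v\in\tau\setminus\sigma$, multiplied by $[\tau:\tau\setminus\{v\}]$. If $(y,\sigma)\leqslant(y',\sigma')$ in $Z_+$, we send $H(y,\tau)$ to $H(y',\tau)$ when $\tau\supset\sigma'$, and to zero otherwise. In this way $UH$ is a complex of representations of $Z_+$.

Both constructions are exact in each degree, so they pass to derived categories by taking total complexes.

\begin{prop}\label{verdier}
The functors $V:D(Z_+)\to D(Z_-)$ and $U:D(Z_-)\to D(Z_+)$ are mutually inverse equivalences.
\end{prop}

\begin{proof}
Define signs by $c_0=1$ and $c_{j+1}=-(-1)^jc_j$. In the double complexes below, the inner differential on the part indexed by $\tau$ is multiplied by $(-1)^{\sharp\tau}$.

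For a representation $F$ of $Z_+$, we have
$$
(UVF)(y,\sigma)=\bigoplus_{\sigma\subset\tau\subset\rho}F(y,\rho),
$$
with the summand $(\tau,\rho)$ in degree $\sharp\rho-\sharp\tau$. For $f\in F(y,\sigma)$, write $f_\rho$ for its image in $F(y,\rho)$. Let $\eta(f)$ have component $c_{\sharp\rho}f_\rho$ at $(\rho,\rho)$, and no other components. If $\rho=\tau\sqcup\{v\}$, the component of $d\eta(f)$ at $(\tau,\rho)$ is
$$
[\rho:\tau]\big(c_{\sharp\tau+1}+(-1)^{\sharp\tau}c_{\sharp\tau}\big)f_\rho=0.
$$
The map $\eta$ commutes with the structure maps of $Z_+$, since these keep the components with $\rho\supset\sigma'$ and kill the others. Thus $\eta:F\to UVF$ is a morphism of complexes, natural in $F$.

Filter $(UVF)(y,\sigma)$ by $\sharp\rho$. The graded piece attached to $\rho$ is $F(y,\rho)$ tensored with the augmented chain complex of the simplex on $\rho\setminus\sigma$. It is acyclic unless $\rho=\sigma$. So the projection onto the summand $(\sigma,\sigma)$ is a quasi-isomorphism. Its composite with $\eta$ is $\pm\mathrm{id}$, and therefore $\eta$ is a quasi-isomorphism.

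Similarly, $(VUH)(y,\sigma)=\bigoplus_{\sigma\subset\tau\subset\rho}H(y,\rho)$, with $(\tau,\rho)$ in degree $\sharp\tau-\sharp\rho$. Map the summand $(\rho,\rho)$ to $H(y,\sigma)$ by $c_{\sharp\rho}$ times the structure map, and map the other summands to zero. The same identity between the $c_j$ shows that this is a natural morphism of complexes $VUH\to H$. The summand $(\sigma,\sigma)$ is a subcomplex with acyclic quotient, and it maps isomorphically onto $H(y,\sigma)$. So this morphism is also a quasi-isomorphism.

These natural quasi-isomorphisms extend to bounded complexes by taking total complexes.
\end{proof}

\begin{prop}\label{move}
Let $0\leqslant k\leqslant r$. Suppose that $\varepsilon$ and $\varepsilon'$ agree outside the positions $k,k+1$, where they equal $(+,-)$ and $(-,+)$ respectively. Positions $0$ and $r+1$ are to be ignored. Then $(\calf_I,\leqslant_\varepsilon)$ and $(\calf_I,\leqslant_{\varepsilon'})$ are derived equivalent.
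\end{prop}

\begin{proof}
Let $\Sigma$ be the complex of subsets of $Q_k\cup Q_{k+1}$ which do not contain both ends of an arrow. Let $Y$ be the set of subsets of $Q\setminus(Q_k\cup Q_{k+1})$, ordered level by level according to $\varepsilon$. Encode a subset $\Phi$ of $Q$ by the pair
$$
y=\Phi\setminus(Q_k\cup Q_{k+1}),\qquad\sigma=(\Phi\cap Q_k)\cup(Q_{k+1}\setminus\Phi).
$$
By lemma \ref{lemQ}(a), we have $\Phi\in\calf_I$ if and only if the following conditions hold:
\begin{itemize}
\item $\sigma\in\Sigma$;
\item $y$ is closed under the arrows with both ends outside $Q_k\cup Q_{k+1}$;
\item $\sigma$ contains each $p\in Q_k$ which is the target of an arrow from $y$;
\item $\sigma$ contains each $q\in Q_{k+1}$ which is the source of an arrow whose target is not in $y$.
\end{itemize}
The last three conditions are preserved when $\sigma$ is enlarged. So $\calf_I$ is identified with a set $Z$ satisfying \eqref{open}. The orders $\leqslant_\varepsilon$ and $\leqslant_{\varepsilon'}$ are those of $Z_+$ and $Z_-$, and proposition \ref{verdier} applies.
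\end{proof}

\begin{proof}[Proof of theorem \ref{thB}]
By proposition \ref{move}, we may move the leftmost minus sign of $\varepsilon$ to position $1$, and then change it into a plus sign, without changing the derived category. By induction, every $\varepsilon$ is connected to $(+,\dots,+)$. The choice $(-,\dots,-)$ gives the opposite lattice.

Now take $\varepsilon=(+,-,+,\dots)$. Let $\Sigma$ (resp.\ $\Sigma'$) be the complex of subsets of $Q$ which do not contain both ends of an arrow with source of odd (resp.\ even) level. Set
$$
\sigma(\Phi)=\bigcup_{k\text{ odd}}(\Phi\cap Q_k)\ \cup\bigcup_{k\text{ even}}(Q_k\setminus\Phi).
$$
By lemma \ref{lemQ}(a), this identifies $(\calf_I,\leqslant_\varepsilon)$ with
\begin{equation}\label{defX}
X=\{\sigma\subset Q;\ \sigma\in\Sigma\text{ and }Q\setminus\sigma\in\Sigma'\},
\end{equation}
ordered by inclusion. The first condition is closed downwards and the second is closed upwards, so $X$ is convex.
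\end{proof}

\section{The Serre functor}

We keep the notation \eqref{defX}. The set $X$ is closed upwards in $\Sigma$, and the set of complements of its elements is closed upwards in $\Sigma'$. We can therefore apply proposition \ref{verdier} twice, with $Y$ a point. This gives two pairs of mutually inverse equivalences
$$
V,\,U':D(X)\to D(X^{\op}),\qquad U,\,V':D(X^{\op})\to D(X),
$$
where $(V,U)$ comes from $\Sigma$ and $(V',U')$ from $\Sigma'$.

\begin{proof}[Proof of theorem \ref{thC}]
By theorem \ref{thB}, we may work in $D(X)$. Let $F\mapsto F^*$ be the linear duality between $D(X)$ and $D(X^{\op})$. The definitions give $(VF)^*\simeq U(F^*)$ and $(U'F)^*\simeq V'(F^*)$. Set
$$
\dual F=U(F^*),\qquad\dual'F=(U'F)^*.
$$
Then $\dual^2\simeq UV\simeq\mathrm{id}$, $\dual'^{\,2}\simeq V'U'\simeq\mathrm{id}$, and $\dual\dual'\simeq UU'$.

Let $H$ be a representation of $X^{\op}$. By definition, $(V'H)(\sigma)$ is the sum of the $H(\tau)$ over all $\tau\in X$ contained in $\sigma$. Thus $V'H$ is the complex of projectives
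$$
\bigoplus_{\tau\in X}P_\tau\otimes H(\tau),
$$
with $\tau$ in degree $N-\sharp\tau$. Its differential is made of the inclusions $P_\tau\to P_{\tau\setminus\{v\}}$ and the maps $H(\tau)\to H(\tau\setminus\{v\})$. Applying $\nu$, we obtain $\bigoplus_\tau E_\tau\otimes H(\tau)$, whose value at $\sigma$ is the sum of the $H(\tau)$ over all $\tau\in X$ containing $\sigma$.

This is $UH[-N]$, except for the signs in the differential. The two signs attached to the removal of a vertex $v$ differ by a factor $s_v=\pm1$ which depends only on $v$. Multiplying the summand $\tau$ by $\prod_{v\in\tau}s_v$ removes the discrepancy, naturally in $H$. Hence $\nu V'\simeq U[-N]$, and $\nu\simeq UU'[-N]\simeq\dual\dual'[-N]$.
\end{proof}

We can follow one orbit of $\nu$ explicitly. For $\Phi\in\calf_I$, let $M(\Phi)$ be the set of classes $p\notin\Phi$ such that $\Phi\cup\{p\}\in\calf_I$. The simple object $S_\Phi$ has the projective resolution
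\begin{equation}\label{res}
\bigoplus_{C\subset M(\Phi)}P_{\Phi\cup C},\qquad\text{with $C$ in degree }-\sharp C.
\end{equation}
Indeed, at $\Psi\supset\Phi$ this is the augmented chain complex of the simplex on $\Psi\cap M(\Phi)$, and this set is empty only for $\Psi=\Phi$.

\begin{prop}\label{orbit}
We have $\nu^{r+2}(S_\emptyset)\simeq S_\emptyset[N]$. Consequently, if $\nu^a\simeq[b]$ with $a>0$, then $b/a=N/(r+2)$.
\end{prop}

\begin{proof}
Let $\Phi^{(k)}=Q_k\cup\dots\cup Q_r$, for $1\leqslant k\leqslant r+1$. By lemma \ref{lemQ}(b), we have $M(\Phi^{(k+1)})=Q_k$ for $1\leqslant k\leqslant r$.

Apply $\nu$ to \eqref{res} with $\Phi=\Phi^{(k+1)}$, and evaluate at $\Psi$. The result is zero unless $\Psi\subset\Phi^{(k)}$. In that case it is indexed by the sets $C$ with $\Psi\cap Q_k\subset C\subset Q_k$, so it is acyclic unless $Q_k\subset\Psi$. By lemma \ref{lemQ}(b), this forces $\Psi=\Phi^{(k)}$. Thus
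$$
\nu(S_{\Phi^{(k+1)}})\simeq S_{\Phi^{(k)}}[\sharp Q_k],
$$
and $\nu^r(S_\emptyset)\simeq S_Q[N]$. Finally $S_Q=P_Q$, $\nu(P_Q)=E_Q=P_\emptyset$ and $\nu(P_\emptyset)=E_\emptyset=S_\emptyset$. The last assertion follows by computing $\nu^{a(r+2)}(S_\emptyset)$ in two ways.
\end{proof}

\section{Remarks}

\subsection{Exceptional types}
For $I=\emptyset$, we have $r+2=h+1$. By proposition \ref{orbit}, the only possible Calabi-Yau dimension of $D(\calf_\emptyset)$ is $N/(h+1)$. By theorem \ref{thC}, the expected relation $\nu^{2h+2}\simeq[2N]$ is equivalent to
$$
(\dual\dual')^{2h+2}\simeq[(2h+4)N].
$$
We have not been able to derive this relation from the structure of the root system. In particular, this paper leaves it open for $E_6$, $E_7$, $E_8$ and $F_4$.

\subsection{Relation with antichains}
The sets $M(\Phi)$ are the antichains of $Q$, for the order generated by the arrows. They govern the collection dual to the $\calo_\Phi$.

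\begin{prop}
Let $M=M(\Phi)$. The functor of theorem \ref{thA} sends $S_\Phi$ to $\mathcal J[\sharp M]$, where $\mathcal J\subset\calo_{\Phi\cup M}$ is the ideal sheaf of the union of the subbundles $G\times_P\ilie_{(\Phi\cup M)\setminus\{p\}}$, $p\in M$. If $I=\emptyset$, then $\mathcal J$ is a line bundle on $G\times_P\ilie_{\Phi\cup M}$.
\end{prop}

\begin{proof}
Let $\glie_p$ be the sum of the root spaces in the class $p$. As a complex of vector spaces, the image of \eqref{res} is the tensor product of $S(\ilie_\Phi^*)$ with the surjections $S(\glie_p^*)\to\cset$, $p\in M$. Its cohomology is concentrated in degree $-\sharp M$, where it is the common kernel of the restriction maps. If $I=\emptyset$, this kernel is generated by $\prod_{\beta\in M}z_\beta$.
\end{proof}

Finally, let $I=\emptyset$. Although $\calf_\emptyset$ has chains of length $N$, the derived equivalent poset $X$ has no chain of length greater than $l$. To see this, let $a_k=\sharp(Q_k\setminus\Phi)$. The principal nilpotent element $\sum_{\alpha\in\Pi}e_\alpha$ maps each level of $\nlie$ onto the next, and therefore does the same on $\nlie/\ilie_\Phi$. Hence $l\geqslant a_1\geqslant a_2\geqslant\cdots$. It follows that
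$$
\sharp\sigma(\Phi)=\sum_{k\text{ odd}}\sharp Q_k-(a_1-a_2+a_3-\cdots)
$$
takes at most $l+1$ values.

\end{document}
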